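\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jac}{\operatorname{Jac}}

\begin{document}

\title[Log canonical thresholds and the characteristic]
{The set of log canonical thresholds of multi-ideals\\ depends on the characteristic}
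\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a $\Q$-divisor on $\A^n$ in characteristic $p$, whose log canonical threshold is not the threshold of any divisor, or multi-ideal, with the same coefficients on a smooth, complex $n$-fold. The sets of minimal log discrepancies also differ.
\end{abstract}

\maketitle

This note shows that, in every positive characteristic, there are log canonical thresholds on smooth varieties that do not occur in characteristic 0.

As in \cite{Ish25}, we fix the dimension and the exponents. For an algebraically closed field $k$ and positive real numbers $b=(b_1,\dots,b_s)$, let $T_n(k,b)$ be the set of all thresholds $\lct_x(\fa_1^{b_1}\cdots\fa_s^{b_s})$, where $x$ is a closed point of a smooth, $n$-dimensional $k$-variety and the $\fa_i$ are nonzero ideals.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and $n\geq 36p(p+2)$. There are polynomials $h_1,\dots,h_s$ on $\A^n_k$ and positive rational numbers $b=(b_1,\dots,b_s)$ such that
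\begin{enumerate}
\item $\lct_0(h_1^{b_1}\cdots h_s^{b_s})=1$, computed by a divisor whose center is the origin, but
\item $1\notin T_n(\C,b)$.
\end{enumerate}
In particular, $T_n(k,b)\not\subset T_n(\C,b)$.
\end{thm}

Thus, on a smooth, complex $n$-fold, every log canonical (lc) pair with coefficients in $\{b_1,\dots,b_s\}$ is klt, while this fails on $\A^n_k$. Also, for the exponents $b$, the number $0$ is a minimal log discrepancy over $k$, but not over $\C$.

The program of Ishii \cite{Ish18, Ish25} seeks to carry results on singularities over to positive characteristic by lifting. For $n=2$ it gives the inclusion $T_2(k,b)\subset T_2(\C,b)$, and the analogous one for minimal log discrepancies \cite[Cor.1.4]{Ish25}. Koll\'ar \cite{Kol26} found sequences of blow-ups of $\A^3$ in characteristic 2 that do not lift with their discrepancies. He notes that the thresholds of his examples are not new, and leaves open whether the set of thresholds depends on the characteristic. By Theorem~\ref{main}, both of Ishii's inclusions fail in large dimensions, for every $p$. The case of a single ideal, $s=1$, is not decided here; see Remark~\ref{open}.

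A non-liftable example is not enough for (\ref{main}.2), since we have to exclude all complex pairs, however unrelated to the given one. We start with linear equations whose coefficients are $p$th powers. They lead to an lc pair with many lc places, whose numerical data can be recorded in the exponents $b$; see Lemmas~\ref{lc.lem}--\ref{simplex.lem}. If all these exponents occurred over $\C$, we would get a complex pair and a valuation with prescribed numerical data. The main step is Lemma~\ref{coord.lem}, which recovers a coordinate system from these numbers. A Jacobian with a factor $p$ then gives a contradiction.

\begin{say}[Valuations and arcs]\label{arcs}
A divisorial valuation is $v=q\cdot\ord_E$, where $q$ is a positive integer and $E$ is a divisor over $\A^n$. Its log discrepancy is denoted by $A(v)$. We call $v$ {\it local} if its center contains the origin. So $\prod h_i^{b_i}$ is lc at the origin iff $A(v)\geq\sum b_iv(h_i)$ for every local $v$.

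The following hold in every characteristic by \cite[Thm.A]{Zhu17}, which extends \cite{ELM04}. Let $C$ denote an irreducible, closed cylinder in the arc space that does not dominate $\A^n$.
\begin{enumerate}
\item For every $C$, the order along its generic arc is a divisorial valuation $v$, and $A(v)\leq\operatorname{codim}C$.
\item Every divisorial $v$ arises from some $C$ with $A(v)=\operatorname{codim}C$.
\end{enumerate}
\end{say}

\begin{exmp}\label{ex}
Set $c:=3p+2$ and $\tau:=c-\frac1p$. Take variables $x_{ia\ell}$ and $y_{ji\ell}$, where
$$
1\leq i\leq 4p,\quad 1\leq j\leq c,\quad 1\leq a\leq 4,\quad 1\leq\ell\leq 3.
$$
There are $36p(p+2)$ of them, grouped into {\it triples} by letting $\ell$ vary. Add {\it spare} variables to get coordinates on $\A^n$. Set
$$
X_{ia}:=x_{ia1}x_{ia2}x_{ia3},\quad Y_{ji}:=y_{ji1}y_{ji2}y_{ji3},\quad
G_j:=\textstyle\sum_i(X_{i1}+\cdots+X_{i4})Y_{ji}^p.
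$$
(Equations of the form $\sum x_iy_i^p=0$ are a well known source of characteristic $p$ examples; see \cite{LR97}.) Let $r:=n+c$, and let $f_1,\dots,f_r$ be the $n$ coordinates, followed by $G_1,\dots,G_c$. We give them exponents $e=(e_1,\dots,e_r)$, namely
$$
1-\tfrac{\tau}{16p}\ \text{ for } x_{ia\ell},\qquad
1-\tfrac{\tau}{4c}\ \text{ for } y_{ji\ell},\qquad
\tfrac{\tau}{c}\ \text{ for } G_j,
$$
and $1$ for the spare variables. Since $\tau<c\leq 4p$, we have
$$
\tfrac34<e_i\leq 1\quad\text{for } i\leq n.
\eqno{(\ref{ex}.1)}
$$

Let $W\subset\R^n$ be the rational subspace of those weights $w$ of the variables for which there are $\xi,\eta_j,\zeta_i\in\R$ such that
$$
w(X_{ia})=\xi-p\zeta_i\quad\text{and}\quad w(Y_{ji})=\eta_j+\zeta_i.
$$
It contains ${\bf 1}=(1,\dots,1)$. For $w\in W$, each $G_j$ is homogeneous of weight $d_j(w)=\xi+p\eta_j$. For $\theta\in\R$ set
$$
\mu(w,\theta):=\bigl(w,\ d_1(w)+\theta,\ \dots,\ d_c(w)+\theta\bigr)\in\R^r.
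$$
Averaging over the $16p$ monomials of each $G_j$ gives that
$\sum_jd_j(w)=\frac{c}{16p}\sum w(x_{ia\ell})+\frac14\sum w(y_{ji\ell})$. Writing $|w|:=\sum w_i$, we get
$$
e\cdot\mu(w,\theta)=|w|+\tau\theta.
\eqno{(\ref{ex}.2)}
$$

Fix a $\nu\in W$ whose coordinates satisfy only those $\Q$-linear relations that hold on all of $W$. It has two properties.

\smallskip
(\ref{ex}.3) If $\alpha\in\Q^n$ and $\alpha\cdot\nu=0$, then $\alpha$ is constant on each triple, and zero on the spare variables.

(\ref{ex}.4) The only monomials of $\nu$-weight $d_j(\nu)$ are the $X_{ia}Y_{ji}^p$.
\smallskip

The first holds since $W$ restricts only the total weights of the triples. It implies that a monomial as in (\ref{ex}.4) is a monomial in the $X_{ia}$ and $Y_{j'i}$. Now compare the coefficients of $\xi$, $\eta_{j'}$ and $\zeta_i$.
\end{exmp}

In Lemmas~\ref{codim.lem}--\ref{simplex.lem} we work over $k$.

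\begin{lem}\label{codim.lem}
Assume that $w\in W$ has nonnegative integer entries, and $\theta$ is an integer divisible by $p$. Set $\mu=\mu(w,\theta)$. The arcs that satisfy $\ord f_i\geq\mu_i$ for all $i$ form a cylinder of codimension $|w|+\tau\max\{\theta,0\}$.
\end{lem}

Proof. Dividing the coordinates of the arc by $t^{w_i}$ reduces us to $w=0$ and $\theta=pN>0$.

The product map $\A^3\to\A^1$ is flat and surjective on jets, since it is given there by homogeneous forms, and the fiber over $0$ has the expected dimension. Thus we may treat $X_i:=\sum_aX_{ia}$ and $Y_{ji}$ as independent variables. We need the codimension of
$$
Y^{(p)}X\equiv 0\pmod{t^{pN}},
\eqno{(\ref{codim.lem}.1)}
$$
where $Y$ is a $c\times(c+p-2)$ matrix over $k[[t]]$, and $Y^{(p)}$ is obtained by raising its entries to the $p$th power.

Let $\rho_m$ be the number of diagonal entries of the Smith normal form of $Y$ that are divisible by $t^m$. Prescribing $\rho_1\geq\dots\geq\rho_N$ is a condition of codimension $\sum\rho_m(\rho_m+p-2)$ on $Y$; cf.\ \cite{Doc13}. Indeed, corank $\rho_1$ modulo $t$ has codimension $\rho_1(\rho_1+p-2)$. The Schur complement is then $t$ times an arbitrary $\rho_1\times(\rho_1+p-2)$ matrix, and we repeat.

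Since Frobenius is a ring homomorphism, the Smith normal form of $Y^{(p)}$ is the $p$th power of that of $Y$. So, for given $Y$, (\ref{codim.lem}.1) imposes $p\sum(c-\rho_m)$ conditions on $X$. The total is
$$
\textstyle\sum_{m=1}^N\bigl(pc+\rho_m(\rho_m-2)\bigr).
$$
Its minimum is $N(pc-1)=\tau\theta$, attained when every $\rho_m$ is $1$. \qed
\medskip

In characteristic 0, statements like the next one are derived from the summation formula for multiplier ideals; compare \cite{XZ21}. Instead, we let two points of a line collide.

\begin{lem}\label{sum.lem}
Let $h_1,\dots,h_s$ be nonzero polynomials and $v,v'$ local divisorial valuations. There is a local divisorial valuation $v''$ such that
$$
A(v'')\leq A(v)+A(v')\quad\text{and}\quad v''(h_i)\geq v(h_i)+v'(h_i)\ \text{ for all } i.
$$
\end{lem}

Proof. Enlarging the list, we may assume that some $v(h_i)$ is positive. Choose $N$ larger than all $v(h_i),v'(h_i)$. By (\ref{arcs}.2), the set of jets modulo $t^N$ with $\ord h_i\geq v(h_i)$ for all $i$ has an irreducible component $C$ of codimension $\leq A(v)$, such that the closure of its image in $\A^n$ contains the origin. Since $C$ is closed and invariant under rescaling $t$, it contains the zero jet. Define $C'$ similarly.

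Consider pairs $(a,\gamma)$, where $a\in k$ and $\gamma\in k[t]^n$ has degree $<2N$. For $a\neq0$, such a $\gamma$ is the same as a pair of jets, modulo $t^N$ and modulo $(t-a)^N$. Let $Z$ be the closure of the set where $a\neq0$ and these jets lie in $C$ and $C'$. Then $Z$ is irreducible, has dimension $1+\dim C+\dim C'$, and contains $(0,0)$. The closed conditions
$$
t^{v(h_i)}(t-a)^{v'(h_i)}\ \big|\ h_i(\gamma(t))
$$
hold on $Z$. Let $C''$ be a component of $Z\cap(a=0)$ through $(0,0)$. Viewed as a set of jets modulo $t^{2N}$, it has codimension $\leq A(v)+A(v')$, and $\ord h_i\geq v(h_i)+v'(h_i)$ along it. Now use (\ref{arcs}.1). \qed

\begin{lem}\label{lc.lem}
In Example~\ref{ex} the following hold.
\begin{enumerate}
\item $\prod f_i^{e_i}$ is lc at the origin.
\item Let $w\in W$ be positive and rational, and $\theta\geq0$ rational. There is a divisorial valuation $v$, centered at the origin, such that $A(v)=\sum e_iv(f_i)$ and $(v(f_1),\dots,v(f_r))$ is a multiple of $\mu(w,\theta)$.
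\end{enumerate}
\end{lem}

Proof. Let $\Sigma$ be the group generated by the permutations of each of the indices $i,j,a,\ell$, and of the spare variables. It permutes $f_1,\dots,f_r$ and preserves $e$. Given a local $v$, apply Lemma~\ref{sum.lem} repeatedly to $p$ copies of each $\Sigma$-translate of $v$. We get a $v''$ such that
$$
A(v'')\leq p|\Sigma|A(v)\quad\text{and}\quad
v''(f_i)\geq\mu_i:=p\textstyle\sum_{\sigma\in\Sigma}v(\sigma f_i).
$$
The vector $\mu$ is $\Sigma$-invariant and divisible by $p$, so it has the form required in Lemma~\ref{codim.lem}. By that lemma, (\ref{arcs}.2) and (\ref{ex}.2),
$$
A(v'')\geq e\cdot\mu=p|\Sigma|\textstyle\sum e_iv(f_i).
$$
This proves (1).

For (2), rescale $\mu=\mu(w,\theta)$ so that Lemma~\ref{codim.lem} applies. A component of minimal codimension gives a $v$ with $v(f_i)\geq\mu_i$ and $A(v)\leq e\cdot\mu$. These are equalities by (1). \qed

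\begin{lem}\label{simplex.lem}
Let $\mu=\mu(w,\theta)$ be as in (\ref{lc.lem}.2), scaled to be integral. There are polynomials $F_2,\dots,F_r$, and a simplex $\Phi_\mu\subset\R_{\geq0}^{r}\times\R_{\geq0}^{r-1}$, such that
\begin{enumerate}
\item $\Phi_\mu$ has $(e,0)$ as a vertex, and spans the hyperplane
$$
H_\mu:=\bigl\{(b,b'):\ \mu\cdot b+\textstyle\sum_{i\geq2}\mu_1\mu_ib'_i=\mu\cdot e\bigr\},
$$
\item for every $(b,b')\in\Phi_\mu$ we have $\lct_0\bigl(\prod f_i^{b_i}\prod F_i^{b'_i}\bigr)=1$, computed by a divisor whose center is the origin.
\end{enumerate}
\end{lem}

Proof. Set $\Delta:=\sum e_i\dv f_i$ and $a(v):=A(v)-v(\Delta)$. Fix $i\geq2$, and let $P:=f_1^{\mu_i}$, $Q:=f_i^{\mu_1}$. Choose a rational $\epsilon>0$ such that $\Delta-2\epsilon\dv P$ and $\Delta-2\epsilon\dv Q$ are effective. We claim that
$$
\Delta-\epsilon\dv P+\epsilon\dv(P-\lambda Q)
\eqno{(\ref{simplex.lem}.3)}
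$$
is lc at the origin for all $\lambda\in k^*$, with at most one exception.

Assume that $\lambda\neq\lambda'$ are exceptions, as shown by local valuations $v,v'$. Set $\kappa:=v(P-\lambda Q)-v(P)$. Then $0\leq a(v)<\epsilon\kappa$, so $\kappa>0$ and $v(P)=v(Q)$. The same holds for $v'$, and after rescaling we may assume that $\kappa'=\kappa$. Apply Lemma~\ref{sum.lem} to $f_1,\dots,f_r$, $P-\lambda Q$ and $P-\lambda'Q$. The last two have $v''$-value $\geq v(P)+v'(P)+\kappa$, hence so does $P$. Thus
$$
a(v'')\leq a(v)+a(v')-2\epsilon\kappa<0,
$$
contradicting (\ref{lc.lem}.1).

The roles of $P$ and $Q$ are symmetric. So, if $F_i:=P-\lambda Q$ for a general $\lambda$, then we can trade either $\epsilon\dv P$ or $\epsilon\dv Q$ for $\epsilon\dv F_i$, and stay lc. As $i$ varies, we get $2r-2$ points of $H_\mu$. Together with $(e,0)$ they are affinely independent; let $\Phi_\mu$ be the convex hull. Its points give lc pairs. For each of these pairs, the valuation of (\ref{lc.lem}.2) has log discrepancy $\leq0$, hence $0$. \qed
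\medskip

We show that a rational, interior point of one of the $\Phi_\mu$ satisfies (\ref{main}.2).

\begin{say}[Tools in characteristic 0]\label{tools}
Let $R$ be the ring of formal power series in $n$ variables over $\C$.

\smallskip
(\ref{tools}.1) The {\it LCT-polytope} of proper, nonzero ideals $\fa_1,\dots,\fa_s\subset R$ is the set of those $b\in\R^s_{\geq0}$ for which $\prod\fa_i^{b_i}$ is lc. It is an $s$-dimensional, rational polytope in $[0,n]^s$. So every sequence of them has a subsequence $P_l$ that converges to some $P$ in the Hausdorff metric. By \cite[Thms.3.3 and 3.6]{LM11}, $P\subset P_l$ for $l\gg1$, and, if $P$ has a point with positive coordinates, then it is again the LCT-polytope of $s$ ideals of $R$.

\smallskip
(\ref{tools}.2) On a log resolution, a stratum of codimension $m$ and weights $\alpha\in\R^m_{\geq0}$ define a monomial valuation $v_\alpha$. Here $A(v_\alpha)$ is linear in $\alpha$, and, for $0\neq f\in R$, $v_\alpha(f)$ is the minimum of finitely many linear functions. Every divisor with log discrepancy $0$ for an lc pair is monomial on any log resolution of the pair. See \cite{JM12}.

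\smallskip
(\ref{tools}.3) Let $\fa,\fb$ be nonzero ideals, and $\fd$ a product of nonzero ideals with nonnegative real exponents. Then the multiplier ideals satisfy
$$
\J\bigl(\fd\,(\fa+\fb)^t\bigr)=\textstyle\sum_{0\leq\lambda\leq t}\J\bigl(\fd\,\fa^{t-\lambda}\fb^{\lambda}\bigr).
$$
For varieties this is in \cite{Tak06, JoM08}. Over $R$ it follows from local vanishing, which holds by \cite{Mur25}. Indeed, on a common log resolution $\pi$, write the summands as $\pi_*\cL_\lambda$. Locally upstairs, one of $\fa,\fb$ contains the other, so $\cL_\lambda$ is locally monotone in $\lambda$. Thus the left side is $\pi_*\sum\cL_\lambda$. List the distinct $\cL_\lambda$ in the order of $\lambda$ as $\cL^1,\dots,\cL^N$. Monotonicity gives that
$$
(\cL^1+\cdots+\cL^j)\cap\cL^{j+1}=\cL^j\cap\cL^{j+1}.
$$
This is either $\cL^j$ or $\cL^{j+1}$, since rounding down is semicontinuous. So its $R^1\pi_*$ vanishes, and $\pi_*$ commutes with the sum.
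\end{say}

\begin{lem}\label{limit.lem}
Assume that Theorem~\ref{main} fails for $k$ and $n$, and fix a real $\theta>0$. Then there are $g_1,\dots,g_r\in R$ such that $\prod g_i^{e_i}$ is lc, and monomial valuations $v_\delta$, whose weights are affine functions of $\delta\in[0,\delta_0]$ for some $\delta_0>0$, such that
$$
\bigl(v_\delta(g_1),\dots,v_\delta(g_r)\bigr)=\mu({\bf 1}+\delta\nu,\delta\theta)
\quad\text{and}\quad A(v_\delta)=\textstyle\sum e_iv_\delta(g_i).
$$
\end{lem}

Proof. First fix $\mu$ as in Lemma~\ref{simplex.lem}. Pick an interior point $\beta\in\Phi_\mu$ that lies on no rational hyperplane other than $H_\mu$, and rational, interior points $\beta_l\to\beta$. By assumption $1\in T_n(\C,\beta_l)$, as shown by some ideals of $R$.

Passing to a subsequence, the set $I$ of the indices of the proper ideals among them is constant, and their LCT-polytopes $P_l\subset\R^I$ converge to some $P$. The projection of $\beta_l$ is a boundary point of $P_l$. So, by (\ref{tools}.1), $P$ is an LCT-polytope, and the projection of $\beta$ is a boundary point of it. A facet through this point gives a rational hyperplane through $\beta$, which must be $H_\mu$. Thus $I$ contains every index, and $P$ lies on one side of $H_\mu$.

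Now discard the last $r-1$ ideals. Since $\beta$ can be chosen arbitrarily near $(e,0)$, we get LCT-polytopes in $\R^r$ that have points arbitrarily near $e$, and lie in the half-space
$$
\{b:\ \mu\cdot b\leq\mu\cdot e\}.
\eqno{(\ref{limit.lem}.1)}
$$

Next choose rational points $(\nu^l,\theta^l)\in W\times\R_{>0}$ converging to $(\nu,\theta)$. Apply the above to $\mu^l:=\mu({\bf 1}+\nu^l/l,\theta^l/l)$, and use (\ref{tools}.1) again. We get ideals $\fa_1,\dots,\fa_r$, whose LCT-polytope contains $e$, and lies in (\ref{limit.lem}.1) for infinitely many $\mu=\mu^l$.

For such a $\mu$, set $\fc:=\sum\fa_i^{q/\mu_i}$, where $q$ is sufficiently divisible. By (\ref{tools}.3), $\J(\fc^{\mu\cdot e/q})$ is a sum of ideals $\J(\prod\fa_i^{b_i})$ with $\mu\cdot b=\mu\cdot e$. None of these is the unit ideal, by (\ref{limit.lem}.1). So some multiple $v$ of a divisorial valuation satisfies $v(\fc)=q$ and $A(v)\leq\mu\cdot e$. Then $v(\fa_i)\geq\mu_i$. Since $\prod\fa_i^{e_i}$ is lc, we conclude that $v(\fa_i)=\mu_i$ and $A(v)=\mu\cdot e$.

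Fix a log resolution of the $\fa_i$. By (\ref{tools}.2), infinitely many of these $v$ are monomial at the same stratum, which is cut out by divisors of log discrepancy $0$. For this stratum, the image of the linear map
$$
\R^m_{\geq0}\ni\alpha\mapsto\bigl(v_\alpha(\fa_1),\dots,v_\alpha(\fa_r)\bigr)
$$
is a polyhedral cone that contains infinitely many $\mu^l$. Hence it contains their limit $\mu({\bf 1},0)$, and also a segment from there in the limiting direction $\mu(\nu,\theta)$. Lift this segment to get the $v_\delta$.

Finally, let $g_i$ be a general $\C$-linear combination of generators of $\fa_i$. Then $v_\delta(g_i)=v_\delta(\fa_i)$. Since $e_i\leq1$, the product $\prod g_i^{e_i}$ is lc by Bertini's theorem, applied along the closed fiber of the resolution. \qed
\medskip

From now on $g_i$ and $v_\delta$ are as in Lemma~\ref{limit.lem}. Let $v(f)$ be the germ at $\delta=0$ of the function $\delta\mapsto v_\delta(f)$. Thus $v$ is a valuation with values in $\R+\R\delta$, where $\delta$ is viewed as positive and infinitesimal. Define $A(v)$ the same way. Let $\fp\subset R$ be the center of $v_0$.

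The next lemma is a variant of the ideal-adic semicontinuity theorem of \cite{Kol08, dFEM10}. Note that $v$ may be nontrivial on the residue field of $\fp$.

\begin{lem}\label{change.lem}
If $g'_i\in R_\fp$ and $v(g'_i-g_i)>v(g_i)$ for every $i$, then $\prod(g'_i)^{e_i}$ is lc on $\operatorname{Spec}R_\fp$.
\end{lem}

Proof. Choose $h\in R\setminus\fp$ such that $P_i:=hg'_i$ and $Q_i:=h(g_i-g'_i)$ are in $R$. Fix a real $\delta>0$ so small that
$$
v_\delta(Q_i)>v_\delta(P_i)=v_\delta(hg_i)\quad\text{and}\quad v_\delta(h^r)<v_\delta(\fp).
$$
Let $0<\rho<1$. Then $\prod g_i^{\rho e_i}$ is klt, so (\ref{tools}.3) gives that
$$
h^r\in\J\Bigl(h^{r-\rho|e|}\prod(hg_i)^{\rho e_i}\Bigr)\subset
\sum_{0\leq\lambda_i\leq\rho e_i}\J\Bigl(h^{r-\rho|e|}\prod P_i^{\rho e_i-\lambda_i}Q_i^{\lambda_i}\Bigr).
$$
(If $Q_i=0$, we omit it and set $\lambda_i=0$.) Thus one of the summands contains an $f$ with $v_\delta(f)\leq v_\delta(h^r)$. Then $f\notin\fp$, hence $\prod(g'_i)^{\rho e_i-\lambda_i}$ is klt at $\fp$. By the definition of multiplier ideals,
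$$
v_\delta(f)+A(v_\delta)\geq v_\delta(h^r)+\rho A(v_\delta)+\textstyle\sum\lambda_iv_\delta(Q_i/P_i).
$$
So $\sum\lambda_iv_\delta(Q_i/P_i)\leq(1-\rho)A(v_\delta)$, and the $\lambda_i$ tend to $0$ as $\rho\to1$. \qed

\begin{lem}\label{coord.lem}
The ideal $\fp$ is maximal, and $g_1,\dots,g_n$ is a coordinate system of $R$.
\end{lem}

Proof. Set $d:=\dim R/\fp$, and let $\fn$ be the maximal ideal of $R_\fp$. The values of $v$ on the units of $R_\fp$ form a group $\Gamma\delta$, where $\Gamma\subset\R$. This is the value group of a valuation of the residue field that is nonnegative on $R/\fp$. So $\Gamma$ has rational rank $\leq d$ by Abhyankar's inequality.

Let $\fb:=\{f\in R_\fp: v_0(f)\geq1\}$; it contains $g_1,\dots,g_n$. Choose $z_1,\dots,z_m\in\fn$ that give a basis of $\fn/(\fb+\fn^2)$, and set $\fs:=(z_1,\dots,z_m)$. Then $\fn=\fs+\fb$, so
$$
\fn^2=\fs^2+\fn\fb.
\eqno{(\ref{coord.lem}.1)}
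$$
A {\it relation} consists of a nonempty set $I\subset\{1,\dots,n\}$, units $u_i\in R_\fp$ for $i\in I$, and $q\in\fs^2$, such that all the $u_ig_i$ have the same $v$-value, and $\sum_{i\in I}u_ig_i-q$ has a larger value. Since $v(g_i)=1+\delta\nu_i$, the numbers $\nu_i$ for $i\in I$ are then congruent modulo $\Gamma$.

A linear dependence among some of $g_1,\dots,g_n$ in $\fn/\fn^2$ gives a relation among them. To see this, use (\ref{coord.lem}.1), note that $v_0>1$ on $\fn\fb$, and keep only the terms $u_ig_i$ of the smallest value.

Let $I_0\subset\{1,\dots,n\}$ be a maximal subset that supports no relation, and $B$ its complement. The $g_l$ for $l\in I_0$, together with $z_1,\dots,z_m$, are then part of a regular system of parameters of $R_\fp$. Therefore
$$
|B|\geq d+m.
\eqno{(\ref{coord.lem}.2)}
$$
So it is enough to prove that $B$ is empty. Assume the contrary.

For each $i\in B$ choose a relation supported in $I_0\cup\{i\}$. It involves $i$. Let $\Lambda\subset I_0$ be the set of all the other indices that appear in these relations. Solving for $g_i$, we get
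$$
g'_i\in(g_l: l\in\Lambda)+\fs^2\quad\text{such that}\quad v(g'_i-g_i)>v(g_i).
$$
By Lemma~\ref{change.lem}, $\prod_{i\in B}(g'_i)^{e_i}\prod_{l\in\Lambda}g_l^{e_l}$ is lc at $\fp$. Test this with the monomial valuation where the $g_l$ for $l\in\Lambda$ have weight $1$, and the $z_j$ have weight $\frac12$. Using (\ref{ex}.1) we get that $\frac34(|B|+|\Lambda|)<|\Lambda|+\frac m2$, that is,
$$
3|B|<|\Lambda|+2m.
\eqno{(\ref{coord.lem}.3)}
$$

It remains to bound $|\Lambda|$. For each $l\in\Lambda$ choose $i(l)\in B$ such that $\nu_l-\nu_{i(l)}\in\Gamma$. The differences of the corresponding standard basis vectors span a subspace $U\subset\Q^n$ of dimension $|\Lambda|$, which involves at most $2|\Lambda|$ coordinates. The map $\alpha\mapsto\alpha\cdot\nu$ sends $U$ to $\Q\Gamma$. By (\ref{ex}.3), its kernel has dimension $\leq\frac23|\Lambda|$. Thus $|\Lambda|\leq3d$, and (\ref{coord.lem}.3) contradicts (\ref{coord.lem}.2). \qed

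\begin{say}[Proof of Theorem~\ref{main}]\label{pf}
Set $D:=3p+3=d_j({\bf 1})$ and $d_j:=d_j(\nu)$. Choose $\theta>0$ so small that, for every $j$ and every monomial $M$ of degree $D$,
$$
\text{either}\quad\nu(M)=d_j\quad\text{or}\quad|\nu(M)-d_j|>D\tau\theta.
\eqno{(\ref{pf}.1)}
$$
Assume that the theorem fails, and apply Lemma~\ref{limit.lem} with this $\theta$. By Lemma~\ref{coord.lem}, we can use $g_1,\dots,g_n$ as coordinates. We give them the names used in Example~\ref{ex}. For a monomial $M$ we have $v(M)=\deg M+\delta\nu(M)$. Furthermore,
$$
v(g_{n+j})=D+\delta(d_j+\theta)\quad\text{and}\quad
A(v)=\textstyle\sum_{i\leq n}v(g_i)+\delta\tau\theta,
$$
the latter by (\ref{ex}.2). For nonzero $\phi_1,\dots,\phi_n\in R$ we use the inequality
$$
A(v)+v\bigl(\jac(\phi_1,\dots,\phi_n)\bigr)\geq\textstyle\sum v(\phi_i).
\eqno{(\ref{pf}.2)}
$$
For a divisor over the origin, this says that $\bigwedge d\phi_i/\phi_i$ has at worst a simple pole. It extends to the $v_\delta$ by continuity.

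First we determine the leading terms of $g_{n+j}$. Replacing one coordinate $z$ by $\phi$, (\ref{pf}.2) gives that $v(\partial\phi/\partial z)\geq v(\phi)-v(z)-\delta\tau\theta$. If a monomial $M$ appears in $\phi$, then the corresponding derivative of $\phi$ is a unit, hence
$$
v(M)\geq v(\phi)-\delta\tau\theta\deg M.
\eqno{(\ref{pf}.3)}
$$
By (\ref{pf}.1) and (\ref{pf}.3), a monomial of $g_{n+j}$ has either value $D+\delta d_j$, or value larger than $v(g_{n+j})$. Let $G'_j$ be the sum of the terms of the first kind. Then $v(G'_j-g_{n+j})>v(g_{n+j})$. So $v(G'_j)=D+\delta(d_j+\theta)$, and $\prod(G'_j)^{\tau/c}$ is lc by Lemma~\ref{change.lem}. By (\ref{ex}.4),
$$
G'_j=\textstyle\sum_iL_{ji}Y_{ji}^p,\quad\text{where}\quad L_{ji}\in V_i:=\C X_{i1}+\cdots+\C X_{i4}.
$$

For $0\neq L\in V_i$ we can write $v(L)=v(X_{i1})+\delta u(L)$ with a real number $u(L)\geq0$, by (\ref{pf}.3). Set $u(0):=\infty$. Choose a basis of each $V_i$ such that every subspace $\{L: u(L)\geq\lambda\}$ is spanned by basis vectors. Let $\cB$ be the union of these bases. Set $\alpha_j:=\min_iu(L_{ji})$, attained at $i=i(j)$. We claim that
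$$
\textstyle\sum_j\alpha_j\leq\sum_{L\in\cB}u(L).
\eqno{(\ref{pf}.4)}
$$
For $\lambda>0$, let $N_\lambda$ be the number of $j$ with $\alpha_j\geq\lambda$, and $N'_\lambda$ the number of $L\in\cB$ with $u(L)\geq\lambda$. Each of these $G'_j$ lies in the ideal generated by these $L$. That ideal has height $\leq N'_\lambda$, so log canonicity gives that
$$
N'_\lambda\geq\tfrac{\tau}{c}N_\lambda\geq N_\lambda-\tfrac1p.
$$
Thus $N'_\lambda\geq N_\lambda$, and integrating over $\lambda$ proves (\ref{pf}.4).

Finally we apply (\ref{pf}.2) to the following $n$ functions. Start with the coordinates. For each $i$, replace $x_{i11},\dots,x_{i41}$ by the chosen basis of $V_i$. For each $j$, replace $y_{j,i(j),1}$ by $G'_j$. The Jacobian matrix is block triangular, and its determinant is a nonzero constant times
$$
\prod_{i,a}\frac{X_{ia}}{x_{ia1}}\cdot\prod_j\frac{p\,L_{j,i(j)}Y_{j,i(j)}^p}{y_{j,i(j),1}}.
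$$
Since $p\neq0$ in $\C$, (\ref{pf}.2) and (\ref{pf}.4) give that
$$
\tau\theta\geq\textstyle\sum_{L\in\cB}u(L)+\sum_j(\theta-\alpha_j)\geq c\,\theta.
$$
This contradicts $\tau=c-\frac1p$. \qed
\end{say}

\begin{rem}[The exponents and the dimension]\label{open}
The polynomials $h_i$ of Theorem~\ref{main} are the $f_i$ and $F_i$ of Lemma~\ref{simplex.lem} for some $\mu$, so $s=2n+6p+3$. Because of the use of (\ref{tools}.1), the proof does not give explicit values of $\mu$ and $b$.

Clearing denominators, the non-inclusion $T_n(k,b)\not\subset T_n(\C,b)$ also holds for some integer exponents. However, it is essential for the proof that the exponents are prescribed. So it leaves open whether $T_n(k,1)=T_n(\C,1)$. It also leaves open the smallest dimension where the inclusion fails; for $p=2$ this lies between $3$ and $288$.
\end{rem}

\begin{thebibliography}{dFEM10}

\bibitem[dFEM10]{dFEM10} T.~de~Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Shokurov's ACC conjecture for log canonical thresholds on smooth varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

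\bibitem[Doc13]{Doc13} R.~Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2241--2269.

\bibitem[ELM04]{ELM04} L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[Ish18]{Ish18} S.~Ishii, \emph{Inversion of modulo $p$ reduction and a partial descent from characteristic 0 to positive characteristic}, arXiv:1808.10155.

\bibitem[Ish25]{Ish25} S.~Ishii, \emph{Liftings of ideals in positive characteristic to those in characteristic zero: Surface case}, arXiv:2506.23533.

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[JoM08]{JoM08} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

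\bibitem[Kol08]{Kol08} J.~Koll\'ar, \emph{Which powers of holomorphic functions are integrable?}, arXiv:0805.0756.

\bibitem[Kol26]{Kol26} J.~Koll\'ar, \emph{Planar, rational curves over ${\mathbb F}_2$ whose only singularity is a double point}, arXiv:2603.04211.

\bibitem[LR97]{LR97} N.~Lauritzen and A.~P.~Rao, \emph{Elementary counterexamples to Kodaira vanishing in prime characteristic}, Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997), 21--25.

\bibitem[LM11]{LM11} A.~Libgober and M.~Musta\c{t}\u{a}, \emph{Sequences of LCT-polytopes}, Math. Res. Lett. \textbf{18} (2011), 733--746; arXiv:1002.4163.

\bibitem[Mur25]{Mur25} T.~Murayama, \emph{Relative vanishing theorems for ${\bf Q}$-schemes}, Algebr. Geom. \textbf{12} (2025); arXiv:2101.10397.

\bibitem[Tak06]{Tak06} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

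\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[Zhu17]{Zhu17} Z.~Zhu, \emph{Log canonical thresholds in positive characteristic}, Math. Z. \textbf{287} (2017), 1235--1253; arXiv:1308.5445.

\end{thebibliography}

\end{document}
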